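\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\Rn}{\mathbb R^N}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Blow-up for a singular equation]{On the blow-up rate for a singular
equation with critical and supercritical exponents: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider positive solutions of the Dirichlet problem for
\[
-\dv(|x|^{-2\nu}\na v)=|x|^{-(p+1)\nu}v^p-\eps|x|^{-(q+1)\nu}v^q,
\qquad q>p=2^*-1,
\]
in a bounded domain containing $0$. We give a short proof of the theorem of
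Bhakta and Santra on the blow-up rate and the limit profile of almost
minimizing solutions as $\eps\to0$. All the pointwise information comes from
one truncation argument, in which the levels are multiples of the limiting
bubble. The proof covers every $\nu\in(0,\frac{N-2}2)$ and every $q$ for which
the limiting constant is defined. It needs no assumption on the shape of the
domain or on the position of the maximum.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\Om\subset\Rn$, $N\ge3$, be a smooth bounded domain with $0\in\Om$. This
paper deals with the problem
\begin{equation}\label{P}
\left\{\begin{aligned}
Lv:=-\dv(|x|^{-2\nu}\na v)&=|x|^{-(p+1)\nu}v^p-\eps|x|^{-(q+1)\nu}v^q
 &&\text{in }\Om,\\
v&>0&&\text{in }\Om,\\
v&\in H^1_0(\Om,|x|^{-2\nu})\cap L^{q+1}(\Om,|x|^{-(q+1)\nu}),
\end{aligned}\right.
\end{equation}
where $0<\nu<\frac{N-2}2$, $q>p\ge2^*-1=\frac{N+2}{N-2}$ and $\eps>0$.
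Solutions are weak solutions, with test functions in the same space. In terms
of $u=|x|^{-\nu}v$ and $\mu=\nu(N-2-\nu)$, the equation reads
\begin{equation}\label{Hardy}
-\Delta u-\mu|x|^{-2}u=u^p-\eps u^q .
\end{equation}

Exact blow-up rates for nearly critical problems were found by
Brezis--Peletier \cite{BP}, Han \cite{Han} and Rey \cite{Rey}. Problem
\eqref{P} with $\nu=0$ was treated by Merle--Peletier \cite{MP}; see \cite{BMS}
for the fractional Laplacian. For linear perturbations of the critical Hardy
equation, see Ramaswamy--Santra \cite{RS} and Ghoussoub--Robert \cite{GR}.
The case $\nu>0$ of \eqref{P} is due to Bhakta--Santra \cite{BS}. Our purpose
is to give a simple proof of their asymptotic theorem
\cite[Theorem 1.11]{BS}.

Put $\al=N-2-2\nu$ and
\[
\|v\|^2=\int_{\Rn}|x|^{-2\nu}|\na v|^2dx,\qquad
|v|_s^s=\int_{\Rn}|x|^{-s\nu}|v|^sdx,\qquad
S(v)=\frac{\|v\|^2}{|v|_{2^*}^2}.
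\]
Let $D$ be the completion of $C_c^\infty(\Rn)$ for $\|\cdot\|$, and let
$\mathcal S=\inf_{D\setminus\{0\}}S$. Write $\om_N$ for the area of the unit
sphere. The Green function of $L$ with pole at $0$ is
\[
G=\Gamma+H,\qquad \Gamma(x)=\frac1{\al\om_N|x|^{\al}},
\]
where $H\in H^1(\Om,|x|^{-2\nu})$ solves $LH=0$ in $\Om$ and $H=-\Gamma$ on
$\pa\Om$. Since $|x|^{-2\nu}$ is an $A_2$ weight, $H$ is continuous in $\Om$
\cite{FKS}. The value of the Robin function at the origin is $R(0):=H(0)$,
which is negative by the maximum principle. Finally, $B$ denotes the Beta
function, and
\begin{gather*}
a=\frac{N-2}{2\al}\big(N-(q+1)\nu\big),\qquad
b=\frac{N-2}{2\al}\big(q(N-2-\nu)-2-\nu\big),\\
C_{q,N}=\frac{N-2}2-\frac N{q+1}.
\end{gather*}

\begin{theorem}\label{main}
Let $0<\nu<\frac{N-2}2$ and $2^*-1=p<q<\frac N\nu-1$. Let $v_\eps$ be
solutions of \eqref{P} such that, as $\eps\to0$,
\begin{equation}\label{hyp}
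S(v_\eps)\to\mathcal S\qquad\text{and}\qquad 0<A_1<|v_\eps|_{2^*}<A_2 ,
\end{equation}
with $A_1,A_2$ independent of $\eps$. Then
\begin{equation}\label{rate}
\lim_{\eps\to0}\eps\|v_\eps\|_\infty^{\frac{q(N-2)-(N+2)+2\al}{\al}}
=\frac{\om_N|R(0)|}{C_{q,N}}\,
\frac{\al^{2N-2a}(N-2)^{a-N+1}}{N^{a-N+2}\,B(a,b)},
\end{equation}
and
\begin{equation}\label{profile}
\|v_\eps\|_\infty v_\eps\to
\om_N\al^{N-1}\Big(\frac N{N-2}\Big)^{\frac{N-2}2}G
\quad\text{in } C^1_{loc}(\overline\Om\setminus\{0\}).
\end{equation}
\end{theorem}

\begin{remark}
In \cite{BS} it is assumed in addition that $\Om$ is star-shaped, that
$\nu<\frac{N-2}4$ and $q<\frac{1+\nu}\nu$, and that $v_\eps(0)=\max v_\eps$.
Our only upper bound on $q$ is equivalent to $a>0$, which is needed for the
Beta integral to converge.

It is important to remove the hypothesis on the maximum, because no solution
satisfies it. Indeed, let a solution $v$ be continuous at $0$ with $v(0)>0$.
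Then $u\to\infty$ at $0$, so $Lv=|x|^{-\nu}(u^p-\eps u^q)<0$ near $0$. For
small $r$ the spherical mean $\bar v$ therefore satisfies
$\om_Nr^{\al+1}\bar v'(r)=-\int_{B_r}Lv>0$, and so $\bar v(r)>v(0)$.
\end{remark}

\begin{remark}
The exponent of $\al$ in \eqref{rate} equals
$\frac1\al[(N+(q+1)\nu)(N-2)-4N\nu]$. In \cite{BS} it is printed with
$N-(q+1)\nu$ in place of $N+(q+1)\nu$. This is a slip in the last
simplification: the preceding formulas of \cite{BS} also give \eqref{rate}.
\end{remark}

The proof in \cite{BS} follows Han's scheme and rescales by the maximum. To
identify the limit, it uses regularity at the origin, a Liouville theorem
proved by means of large solutions, and the classification of entire solutions.
It then obtains decay from a Kelvin transform and Moser iteration, and
\eqref{profile} from two-point estimates for the weighted Green function.

We use none of these steps. As in \cite{Rey}, we let the energy choose the
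scale, so that the rescaled solutions $z_\eps$ converge in $D$ to a bubble $W$.
We then test the equation with $(z_\eps-tW)^+$. In a few lines, and without
cut-off functions, this gives $z_\eps\le(1+o(1))W$ on all of $\Rn$. This one
bound does three jobs. It justifies every passage to the limit, it determines
$\|v_\eps\|_\infty$, and together with Hopf's lemma it identifies the Green
function. Besides standard linear elliptic theory \cite{GT}, the only result we
quote in the proof is the classical description of minimizing sequences for the
unweighted Sobolev inequality, stated in Section 3.

The iteration over levels is that of De Giorgi and Stampacchia \cite{St}.
Estimating the quotient by the bubble is the familiar conformal change of
variables; see \cite{Log} for a recent use in a blow-up problem. Pointwise
control by bubbles is known for much more general concentrating sequences, by
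longer arguments \cite{DHR,Pr}.

For completeness we also reprove, in two brief appendices, the existence
theorem and the classification of the singularity from \cite{BS}. Neither is
used in the proof of Theorem \ref{main}. The first shows that solutions
satisfying \eqref{hyp} exist. Set
\[
E(v)=\tfrac12\|v\|^2+\tfrac1{q+1}|v|_{q+1}^{q+1},\qquad
\mathcal K=\inf\{E(v):v\in D,\ |v|_{p+1}=1\},
\]
and, when $p>2^*-1$,
\[
F(v)=\frac{\|v\|^2}{2|v|_{p+1}^{p+1}}
+\frac{|v|_{q+1}^{q+1}}{(q+1)|v|_{p+1}^{(p+1)l}},\qquad
l=\frac{2(q+1)-N(p-1)}{2(p+1)-N(p-1)}.
\]

\begin{theorem}[{\cite[Theorem 1.10]{BS}}]\label{exist}
Let $q>p\ge2^*-1$. Problem \eqref{P} has solutions $v_n$, for a sequence
$\eps_n\to0$, with the following properties. If $p=2^*-1$, they satisfy
\eqref{hyp}. If $p>2^*-1$, then $|v_n|_{p+1}\to0$ and
$F(\theta_nv_n)\to\mathcal K$ for some $\theta_n$ in a compact subset of
$(0,\infty)$.
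\end{theorem}

\begin{theorem}[{cf.\ \cite[Theorems 1.3--1.7]{BS}}]\label{class}
Let $q>p\ge2^*-1$, and let $u\in H^1\cap L^{q+1}$ be a positive solution of
\eqref{Hardy} with $\eps=1$ in a ball centred at $0$. Then, as $x\to0$,
\begin{itemize}
\item[(i)] $u\asymp|x|^{-\nu}$ if $q<\frac{2+\nu}\nu$;
\item[(ii)] $u\asymp|x|^{-2/(q-1)}$ if $q>\frac{2+\nu}\nu$;
\item[(iii)] $|x|^\nu\big|\log|x|\big|^{\nu/2}u(x)\to(\al\nu/2)^{\nu/2}$
if $q=\frac{2+\nu}\nu$.
\end{itemize}
\end{theorem}

Here $\asymp$ means that the ratio lies between two positive constants. We let
these depend on $u$, and do not claim the uniformity stated in
\cite[Theorem 1.3]{BS}. In (iii), $u$ need not be radial.

\medskip
\noindent\textbf{Notation.} Functions on $\Om$ are extended by zero.
\begin{itemize}
\item $\kappa=\frac{\al}{N-2}\in(0,1)$, \ $\Lambda=\frac{N\al^2}{N-2}$, \
$\sigma=\frac{q(N-2)-(N+2)}2>0$.
\item $\langle\cdot,\cdot\rangle$ is the scalar product of $D$.
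\item $\na_T$ is the part of the gradient tangent to the spheres centred at
$0$.
\item $n$ is the outer normal to $\pa\Om$.
\item In Sections 2--4, $p=2^*-1$.
\end{itemize}

\section{Pohozaev identity and the Green function}

We introduce two boundary integrals,
\[
\mathcal F(v)=-\int_{\pa\Om}|x|^{-2\nu}\pa_nv\,dS,\qquad
\mathcal P(v)=\int_{\pa\Om}|x|^{-2\nu}|\na v|^2\,x\cdot n\,dS .
\]
The following identities are of a standard type; compare \cite{BP} and
\cite[Section 4]{BS}.

\begin{lemma}\label{poho}
{\rm(i)} Every bounded solution $v$ of \eqref{P} satisfies
$\mathcal P(v)=2C_{q,N}\,\eps|v|_{q+1}^{q+1}$.

{\rm(ii)} $\mathcal F(G)=1$ and $\mathcal P(G)=\al|R(0)|$.
\end{lemma}

\begin{proof}
By elliptic regularity, $v$ and $G$ belong to
$C^2(\overline\Om\setminus\{0\})$. For a function $f$ of this class that
vanishes on $\pa\Om$, put
\[
X_f=|x|^{-2\nu}\Big[\big(x\cdot\na f+\tfrac\al2f\big)\na f
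-\tfrac12|\na f|^2x\Big].
\]
Differentiation gives $\dv X_f=-(x\cdot\na f+\frac\al2f)Lf$. The flux of $X_f$
through $\pa\Om$ is $\frac12\mathcal P(f)$.

(i) With $u=|x|^{-\nu}v$ we have
$\dv X_v=-(x\cdot\na u+\frac{N-2}2u)(u^p-\eps u^q)$. Since
$\frac N{p+1}=\frac{N-2}2$, this can be written as
\[
\dv Y=\eps C_{q,N}u^{q+1},\qquad
Y=X_v+\Big(\frac{u^{p+1}}{p+1}-\frac{\eps u^{q+1}}{q+1}\Big)x .
\]
The function $|Y|/|x|$ is integrable, so $\int_{\pa B_r}|Y|\,dS\to0$ along some
sequence $r\to0$. Integrating over $\Om\setminus B_r$ and following this
sequence proves (i).

(ii) The equation $LH=0$ is invariant under dilations. Hence the interior
gradient estimate, applied to $H-H(0)$, gives $|x||\na H|\to0$ as
$r=|x|\to0$. It follows that
\[
\om_Nr^{\al+1}\pa_rG\to-1,\qquad r\pa_rG+\al G\to\al R(0),\qquad
r|\na_TG|\to0 .
\]
The fields $|x|^{-2\nu}\na G$ and $X_G$ are divergence free in
$\Om\setminus\{0\}$. Therefore $\mathcal F(G)=1$ and
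\[
\mathcal P(G)=\lim_{r\to0}\int_{\pa B_r}r^{-2\nu}
\big[(r\pa_rG+\al G)\pa_rG-r|\na_TG|^2\big]dS=-\al R(0).\qedhere
\]
\end{proof}

\section{Convergence to the bubble and a sharp upper estimate}

Define
\[
V(y)=\Big(1+\frac{|y|^2}\Lambda\Big)^{-\frac{N-2}2},\qquad
Z(x)=\Big(1+\frac{|x|^{2\kappa}}\Lambda\Big)^{-\frac{N-2}2},\qquad
c_0=\om_N\al\Lambda^{\frac{N-2}2}.
\]
Note that $c_0$ is the constant in \eqref{profile}. Direct computation shows
that $Z\in D$ and
\begin{equation}\label{Z}
LZ=|x|^{-2^*\nu}Z^p,\qquad \max Z=1,\qquad Z\le c_0\Gamma,\qquad
\int_{\Rn}|x|^{-2^*\nu}Z^pdx=c_0 .
\end{equation}
The last integral is evaluated as $-\lim_{r\to\infty}\om_Nr^{\al+1}Z'(r)$.

We use the following classical result.

\medskip
\noindent\textbf{Theorem} (Aubin \cite{Au}, Talenti \cite{Ta}, Lions
\cite{Li}). \emph{The infimum $\mathcal S_N$ of
$\|\na f\|_{L^2}^2/\|f\|_{L^{2^*}}^2$ over $D^{1,2}(\Rn)\setminus\{0\}$ is
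attained by $V$. Let $f_n\ge0$ be a minimizing sequence whose $L^{2^*}$ norms
lie between two positive constants. Then, along a subsequence, there are $c>0$,
$t_n>0$ and $y_n\in\Rn$ such that
$t_n^{(N-2)/2}f_n(t_n\,\cdot)-cV(\cdot-y_n)\to0$ in $D^{1,2}(\Rn)$.}
\medskip

Its weighted version is also known \cite{WW}. We deduce it by the radial change
of variables of Horiuchi \cite{Ho}; a quantitative form of this argument
appears in \cite[Section 6]{LW}.

\begin{lemma}\label{compact}
Let $v_n\ge0$ be a sequence in $D$ satisfying \eqref{hyp}. Along a subsequence,
there are $c>0$ and $\ga_n>0$ such that
$\ga_n^{\al/2}v_n(\ga_n\,\cdot)\to cZ$ in $D$.
\end{lemma}

\begin{proof}
Write $v(x)=f(y)$ with $y=|x|^{\kappa-1}x$. In polar coordinates one finds
\[
\|v\|^2=\kappa\int|\na f|^2dy+(\kappa^{-1}-\kappa)\int|\na_Tf|^2dy,\qquad
|v|_{2^*}^{2^*}=\kappa^{-1}\int|f|^{2^*}dy .
\]
Since $C_c^\infty(\Rn\setminus\{0\})$ is dense in both spaces, $v\mapsto f$ is
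an isomorphism of $D$ onto $D^{1,2}(\Rn)$. It sends $Z$ to $V$, and the
dilation by $\ga$ to the dilation by $t=\ga^\kappa$.

As $\kappa<1$ and $V$ is radial, we get
$\mathcal S=\kappa^{1+2/2^*}\mathcal S_N$. It follows that $f_n$ is minimizing
for $\mathcal S_N$ and that $\na_Tf_n\to0$ in $L^2$. After dilating, we may thus
assume that $f_n-cV(\cdot-y_n)\to0$. It remains to show that $y_n\to0$.

Since $\na_Tf_n\to0$, the component of $\na V(y)$ orthogonal to $y+y_n$ tends
to $0$ in $L^2$. Suppose that, along a subsequence, either $y_n\to e\neq0$, or
$|y_n|\to\infty$ and $y_n/|y_n|\to e$. For $y\ne0$, the vector $\na V(y)$ is a
nonzero multiple of $y$. So Fatou's lemma shows, in both cases, that almost
every $y$ is parallel to $e$. This is absurd.
\end{proof}

The next lemma is the main step.

\begin{lemma}\label{key}
Let $W=cZ$ with $c>0$, and let $0<\delta\le1$. There is $\eta>0$ with the
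following property. Suppose that $0\le z\in D$ satisfies
$|(z-W)^+|_{2^*}\le\eta$ and
\begin{equation}\label{sub}
\langle z,\phi\rangle\le\int|x|^{-2^*\nu}z^p\phi\,dx
\qquad\text{for all }\phi\in D\text{ with }0\le\phi\le z .
\end{equation}
Then $z\le(1+\delta)W$ almost everywhere in $\Rn$.
\end{lemma}

\begin{proof}
Put $\phi_t=(z-tW)^+$ and $m(t)=|\phi_t|_{2^*}$. Let $1\le s<t\le2$. Where
$\phi_t>0$ we have $W<z/t$, and hence $z\le\frac2{t-s}\phi_s$. Also
$\langle W,\phi_t\rangle\ge0$, because $LW\ge0$. By \eqref{sub} and H\"older's
inequality,
\[
\mathcal S\,m(t)^2\le\|\phi_t\|^2=\langle z-tW,\phi_t\rangle
\le\int|x|^{-2^*\nu}z^p\phi_t\,dx\le\Big(\frac2{t-s}\Big)^pm(s)^p\,m(t).
\]
So the numbers $m_j=m(1+\delta-2^{-j}\delta)$ satisfy
\[
m_0\le\eta,\qquad m_{j+1}\le\mathcal S^{-1}(4/\delta)^p\,2^{jp}\,m_j^p .
\]
Let $\tau=\frac p{p-1}$, and define $\eta$ by
$\mathcal S^{-1}(4/\delta)^p\eta^{p-1}=2^{-\tau}$. Since $p-\tau p=-\tau$,
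induction gives $m_j\le2^{-j\tau}\eta$. As $m$ is nonincreasing, we conclude
that $m(1+\delta)=0$.
\end{proof}

\section{Proof of Theorem \ref{main}}

The asserted limits do not depend on the sequence $\eps\to0$, so we may pass to
subsequences freely. Observe first that
\begin{equation}\label{int}
\int_{\Rn}|x|^{-(q+1)\nu}Z^{q+1}dx\le\int_{\Rn}|x|^{-(q+1)\nu}Z^qdx<\infty .
\end{equation}
Indeed, $(q+1)\nu<N$, and for $|x|\ge1$ the last integrand is at most
$|x|^{-2^*\nu}Z^p$.

\medskip
\noindent\textbf{Step 1: the rescaled solutions.}
By Lemma \ref{compact}, there are $c>0$ and $\ga_\eps>0$ such that
\[
z_\eps:=\ga_\eps^{\al/2}v_\eps(\ga_\eps\,\cdot)\to cZ
\quad\text{in $D$ and almost everywhere.}
\]
Since $Z>0$ and $z_\eps$ vanishes outside $\Om_\eps=\ga_\eps^{-1}\Om$, we must
have $\ga_\eps\to0$. The equation becomes
\begin{equation}\label{zeq}
Lz_\eps=|x|^{-2^*\nu}z_\eps^p-\la_\eps|x|^{-(q+1)\nu}z_\eps^q
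\quad\text{in }\Om_\eps,\qquad \la_\eps=\eps\ga_\eps^{-\sigma}.
\end{equation}
Every $\phi\in D$ with $0\le\phi\le z_\eps$ is an admissible test function, so
$z_\eps$ satisfies \eqref{sub}. Lemma \ref{key} gives
\begin{equation}\label{bound}
z_\eps\le(1+o(1))\,cZ\quad\text{in }\Rn,
\end{equation}
where $o(1)$ does not depend on $x$.

By \eqref{int} and dominated convergence, $|z_\eps|_{q+1}\to|cZ|_{q+1}>0$.
Testing \eqref{zeq} with $z_\eps$ gives
$\la_\eps|z_\eps|_{q+1}^{q+1}=|z_\eps|_{2^*}^{2^*}-\|z_\eps\|^2$, so $\la_\eps$
has a finite limit $\la$. Passing to the limit in \eqref{zeq} and using
\eqref{Z}, we find
\[
c^p-c=\la c^q\big(|x|^{-\nu}Z\big)^{q-p}\quad\text{in }\Rn\setminus\{0\}.
\]
The function $|x|^{-\nu}Z$ is not constant. Hence $\la=0$ and $c=1$. Now
\eqref{bound} and the almost everywhere convergence yield
\begin{equation}\label{sup}
\ga_\eps^{\al/2}\|v_\eps\|_\infty=\|z_\eps\|_\infty\to1 .
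\end{equation}

\noindent\textbf{Step 2: the limit away from the origin.}
Let $w_\eps=\ga_\eps^{-\al/2}v_\eps=\ga_\eps^{-\al}z_\eps(\cdot/\ga_\eps)$. By
\eqref{bound} and \eqref{Z},
\[
0\le w_\eps\le(1+o(1))\,c_0\Gamma .
\]
So on compact subsets of $\overline\Om\setminus\{0\}$ the functions $w_\eps$
are uniformly bounded and $v_\eps\to0$ uniformly. On these sets we then have
\[
Lw_\eps=\big(|x|^{-2^*\nu}v_\eps^{p-1}
-\eps|x|^{-(q+1)\nu}v_\eps^{q-1}\big)w_\eps\to0\quad\text{uniformly.}
\]
By the interior and boundary $W^{2,s}$ estimates, a subsequence of $w_\eps$
converges in $C^1_{loc}(\overline\Om\setminus\{0\})$. Its limit $w$ satisfies
\[
Lw=0\ \text{ in }\Om\setminus\{0\},\qquad w=0\ \text{ on }\pa\Om,\qquad
w\le c_0\Gamma .
\]
For $t>1$, the function $tc_0G-w$ is positive near $0$, since $H$ is bounded,
and it vanishes on $\pa\Om$. By the maximum principle it is nonnegative.
Letting $t\downarrow1$, we get $w\le c_0G$.

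On the other hand, the divergence theorem and a change of variables give
\[
\mathcal F(w_\eps)=\int_\Om Lw_\eps\,dx
=\int_{\Om_\eps}\big(|x|^{-2^*\nu}z_\eps^p
-\la_\eps|x|^{-(q+1)\nu}z_\eps^q\big)dx .
\]
No term arises at the origin, because the equation holds weakly in all of
$\Om$. By \eqref{Z}, \eqref{int}, \eqref{bound} and $\la_\eps\to0$, the right
side tends to $c_0$. Hence $\mathcal F(c_0G-w)=0$, by Lemma \ref{poho}(ii).

If $c_0G-w\ge0$ were not identically zero, the strong maximum principle and
Hopf's lemma would give $\mathcal F(c_0G-w)>0$. Therefore $w=c_0G$. In view of
\eqref{sup}, this proves \eqref{profile}.

\medskip
\noindent\textbf{Step 3: the rate.}
By Lemma \ref{poho}(i) and scaling,
\[
\mathcal P(w_\eps)=2C_{q,N}\,\eps\ga_\eps^{-\al}|v_\eps|_{q+1}^{q+1}
=2C_{q,N}\,\eps\ga_\eps^{-\al-\sigma}|z_\eps|_{q+1}^{q+1}.
\]
By Step 2 and Lemma \ref{poho}(ii), the left side tends to $\al c_0^2|R(0)|$.
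Using \eqref{sup}, we obtain
\[
\lim_{\eps\to0}\eps\|v_\eps\|_\infty^{2(\sigma+\al)/\al}
=\frac{\al c_0^2|R(0)|}{2C_{q,N}|Z|_{q+1}^{q+1}}.
\]
The substitution $t=|x|^{2\kappa}/\Lambda$ gives
\[
|Z|_{q+1}^{q+1}=\frac{\om_N\Lambda^a}{2\kappa}
\int_0^\infty\frac{t^{a-1}\,dt}{(1+t)^{a+b}}
=\frac{\om_N\Lambda^a}{2\kappa}B(a,b).
\]
So the limit equals
$\om_N|R(0)|\,\kappa\al^3\Lambda^{N-2-a}/\big(C_{q,N}B(a,b)\big)$. Inserting
the values of $\kappa$ and $\Lambda$ gives \eqref{rate}. \qed

\appendix
\section{Existence: proof of Theorem \ref{exist}}

The construction is that of \cite{MP,BS}, with a density argument in place of
explicit test functions.

H\"older's inequality bounds $|v|_{p+1}$ in terms of $|v|_{2^*}$ and
$|v|_{q+1}$, so $\mathcal K>0$. If $p=2^*-1$, then $2\mathcal K=\mathcal S$.
Indeed, the dilation $v\mapsto\ga^{\al/2}v(\ga\,\cdot)$ preserves $\|v\|$ and
$|v|_{2^*}$, while it multiplies $|v|_{q+1}^{q+1}$ by $\ga^\sigma$.

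Let $K_t$ be the infimum defining $\mathcal K$, restricted to
$H^1_0(t\Om,|x|^{-2\nu})$. Compactly supported functions are dense for the norm
$\|\cdot\|+|\cdot|_{q+1}$, so $K_t\to\mathcal K$ as $t\to\infty$. A minimizing
sequence for $K_t$ has a subsequence that converges weakly and almost
everywhere. Since $t\Om$ is bounded and $q>p$, it also converges for
$|\cdot|_{p+1}$. Thus $K_t$ is attained by some $w_t\ge0$, and
\begin{gather*}
Lw_t=\ell_t|x|^{-(p+1)\nu}w_t^p-|x|^{-(q+1)\nu}w_t^q\quad\text{in }t\Om,\\
\ell_t=\|w_t\|^2+|w_t|_{q+1}^{q+1}\in[2K_t,(q+1)K_t].
\end{gather*}
Away from $0$ the right side of this equation is bounded above. So $w_t$ is
locally bounded there, and positive by the strong maximum principle.

Put $\hat w_t(x)=t^{\frac2{p-1}-\nu}w_t(tx)$. Then
$v_t=\ell_t^{1/(p-1)}\hat w_t$ solves \eqref{P} with
\[
\eps=\ell_t^{-\frac{q-1}{p-1}}\,t^{-\frac{2(q-p)}{p-1}}\to0,
\qquad\text{and}\qquad
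|\hat w_t|_{p+1}^{p+1}=t^{\frac{2(p+1)}{p-1}-N}.
\]
If $p=2^*-1$, the last exponent is zero, and
$\mathcal S\le S(v_t)=\|w_t\|^2\le2K_t\to\mathcal S$. If $p>2^*-1$, it is
negative, and $F(\hat w_t)=F(w_t)=K_t\to\mathcal K$. \qed

\section{The singularity at the origin: proof of Theorem \ref{class}}

For pure absorption, these three regimes go back to \cite{GV}; see also
\cite{Ci}. We reduce to that case and use explicit barriers.

Let $T_\beta w=-\Delta w-\mu|x|^{-2}w+\beta w^q$, where $\beta>0$. Suppose that
$w_1,w_2\in H^1(B_r)\cap L^{q+1}(B_r)$ are nonnegative, that
$T_\beta w_1\le0\le T_\beta w_2$ in $B_r\setminus\{0\}$, and that $w_1\le w_2$
on $\pa B_r$. Then $w_1\le w_2$ in $B_r$. To see this, test with $(w_1-w_2)^+$
and use Hardy's inequality. The test function is admissible, since it can be
approximated in $H^1\cap L^{q+1}$ by cutting off near $0$.

Since $u^p-u^q\le1$, the function $u$ is locally bounded away from $0$, and
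hence smooth and positive there. Clearly $T_1u\ge0$. For $\beta<1$, the
function $\xi^p-\xi^q+\beta(\xi+1)^q$ is bounded above on $[0,\infty)$, so
\[
T_\beta(u+1)\le C_\beta-\mu|x|^{-2}\le0\quad\text{near }0 .
\]
Thus we may bound $u$ below by subsolutions of $T_1$, and $u+1$ above by
supersolutions of $T_\beta$.

Put $t=-\log|x|>0$ and $\theta=2-(q-1)\nu$. For $w=|x|^{-\nu}y(t)$ we have
\[
|x|^{\nu+2}\,T_\beta w=\beta e^{-\theta t}y^q-(y''-\al y').
\]
All the barriers below belong to $H^1\cap L^{q+1}$, because $2\nu+2<N$. In each
case we first fix a small ball. We then take $c>0$ small and $C,M$ large, which
also gives the required ordering on its boundary.

(i) Here $\theta>0$. The function $y=C$ gives a supersolution. The function
$y=c(1+e^{-\theta t})$ gives a subsolution, since
$y''-\al y'=c\theta(\theta+\al)e^{-\theta t}$ and $y\le2c$.

(ii) Here $s=\nu-\frac2{q-1}>0$, and $y=e^{-st}$ satisfies
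$y''-\al y'=s(s+\al)e^{-\theta t}y^q$. So $cy$ gives a subsolution and $Cy$ a
supersolution.

(iii) Here $\theta=0$. Let $s=\frac1{q-1}=\frac\nu2$, so that $qs=s+1$. The
function $y=(\al s)^s(t+M)^{-s}$ gives a subsolution, since $y''\ge0$ and
$-\al y'=y^q$. Next, given $d>(\al s)^s$, choose $\beta<1$ with
$\beta d^{q-1}>\al s$. For $y=d\,t^{-s}+Ct^{-s-1}$, convexity gives
$y^q\ge d^{q-1}(d\,t^{-s-1}+qCt^{-s-2})$. Hence
\[
y''-\al y'\le s\Big(\al+\frac{s+2}t\Big)\big(d\,t^{-s-1}+qCt^{-s-2}\big)
\le\beta y^q
\]
for $t\ge t_0$, where $t_0$ does not depend on $C$. By comparison, all limit
points of $t^s|x|^\nu u$ as $x\to0$ lie in $[(\al s)^s,d]$. Let
$d\downarrow(\al s)^s$. \qed

\begin{thebibliography}{99}

\bibitem{Au} T. Aubin, Probl\`emes isop\'erim\'etriques et espaces de Sobolev,
\emph{J. Differential Geom.} 11 (1976), 573--598.

\bibitem{BMS} M. Bhakta, D. Mukherjee, S. Santra, Profile of solutions for
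nonlocal equations with critical and supercritical nonlinearities,
arXiv:1612.01759.

\bibitem{BS} M. Bhakta, S. Santra, On singular equations with critical and
supercritical exponents, arXiv:1608.00490. (Our numbering and remarks refer to
the arXiv text.)

\bibitem{BP} H. Brezis, L. A. Peletier, Asymptotics for elliptic equations
involving critical growth, in \emph{Partial Differential Equations and the
Calculus of Variations}, Vol.~I, Birkh\"auser, 1989, 149--192.

\bibitem{Ci} F. C. C\^irstea, A complete classification of the isolated
singularities for nonlinear elliptic equations with inverse square potentials,
\emph{Mem. Amer. Math. Soc.} 227 (2014), no.~1068.

\bibitem{DHR} O. Druet, E. Hebey, F. Robert, \emph{Blow-up Theory for Elliptic
PDEs in Riemannian Geometry}, Princeton University Press, 2004.

\bibitem{FKS} E. Fabes, C. Kenig, R. Serapioni, The local regularity of
solutions of degenerate elliptic equations, \emph{Comm. Partial Differential
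Equations} 7 (1982), 77--116.

\bibitem{GR} N. Ghoussoub, F. Robert, The Hardy--Schr\"odinger operator with
interior singularity: the remaining cases, arXiv:1612.08355.

\bibitem{GT} D. Gilbarg, N. S. Trudinger, \emph{Elliptic Partial Differential
Equations of Second Order}, 2nd ed., Springer, 1983.

\bibitem{GV} B. Guerch, L. V\'eron, Local properties of stationary solutions of
some nonlinear singular Schr\"odinger equations, \emph{Rev. Mat. Iberoamericana}
7 (1991), 65--114.

\bibitem{Han} Z.-C. Han, Asymptotic approach to singular solutions for
nonlinear elliptic equations involving critical Sobolev exponent, \emph{Ann.
Inst. H. Poincar\'e Anal. Non Lin\'eaire} 8 (1991), 159--174.

\bibitem{Ho} T. Horiuchi, Best constant in weighted Sobolev inequality with
weights being powers of distance from the origin, \emph{J. Inequal. Appl.} 1
(1997), 275--292.

\bibitem{LW} H. Li, J. Wei, Sharp dimensional dependence of the stability
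constants in the Caffarelli--Kohn--Nirenberg inequality, arXiv:2610.41474.

\bibitem{Li} P.-L. Lions, The concentration-compactness principle in the
calculus of variations. The limit case, Part 1, \emph{Rev. Mat. Iberoamericana}
1 (1985), no.~1, 145--201.

\bibitem{MP} F. Merle, L. A. Peletier, Asymptotic behaviour of positive
solutions of elliptic equations with critical and supercritical growth. II. The
nonradial case, \emph{J. Funct. Anal.} 105 (1992), 1--41.

\bibitem{Pr} B. Premoselli, A priori estimates for finite-energy sign-changing
blowing-up solutions of critical elliptic equations, arXiv:2111.02470.

\bibitem{RS} M. Ramaswamy, S. Santra, Uniqueness and profile of positive
solutions of a critical exponent problem with Hardy potential, \emph{J.
Differential Equations} 254 (2013), 4347--4372.

\bibitem{Rey} O. Rey, Proof of two conjectures of H. Brezis and L. A. Peletier,
\emph{Manuscripta Math.} 65 (1989), 19--37.

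\bibitem{St} G. Stampacchia, Le probl\`eme de Dirichlet pour les \'equations
elliptiques du second ordre \`a coefficients discontinus, \emph{Ann. Inst.
Fourier} 15 (1965), 189--258.

\bibitem{Ta} G. Talenti, Best constant in Sobolev inequality, \emph{Ann. Mat.
Pura Appl.} 110 (1976), 353--372.

\bibitem{WW} Z.-Q. Wang, M. Willem, Singular minimization problems, \emph{J.
Differential Equations} 161 (2000), 307--320.

\bibitem{Log} \emph{Blow-up behavior of least-energy solutions to a subcritical
problem involving the logarithmic Laplacian}, preprint, arXiv:2612.33239.

\end{thebibliography}
\end{document}
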